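# Real Pencils of Minimal Degree on Real Algebraic Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A general curve of genus $g=2b$ carries $\frac1{b+1}\binom{2b}{b}$ pencils of degree $b+1$. The least number of real ones on a real curve of given topological type is studied. For dividing curves with one oval a signed count is found for each positive winding number. It shows that the minimum is exactly $\binom{b}{\lfloor b/2\rfloor}$. By degenerating to rational curves with nodes and cusps it is shown that, if $4\mid g$, every other type contains curves with no real pencil of this degree. This solves the real existence problem for minimal pencils in all genera divisible by four.

## 1. Introduction

Every complex curve of genus $g=2b$ has a pencil of degree $b+1$. On a general curve this degree is minimal, and by Castelnuovo's count the number of such pencils is the Catalan number $\mathrm{Cat}_b=\frac1{b+1}\binom{2b}{b}$ (see [2]).

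If the curve is real, the pencils need not be real. The problem of deciding when special real linear series must exist goes back to Gross and Harris [10]. In genus 4 the two pencils are the rulings of a quadric, and they may be complex conjugate. Chaudhary [3] found a curve of genus 8 without a real pencil of degree 5. In the other direction, Osserman [14] showed that all the pencils can be real. Cools and Coppens [4] constructed curves on which exactly $\binom{b}{\lfloor b/2\rfloor}$ are real.

Real curves of given genus fall into finitely many topological types, so the problem has a natural precise form. *For which types must a real pencil of degree $b+1$ exist, and how many must there be?* Gabard [9] proved that a dividing curve with $s$ ovals has a totally real pencil of degree at most $(g+s+1)/2$. For $s=1$ this gives one real pencil of degree $b+1$. Apart from this and the parity of $\mathrm{Cat}_b$, I know of no earlier lower bound.

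More is known about the genus zero analogue, the count of real rational functions with prescribed critical points. Eremenko and Gabrielov [7,8] computed a signed count and gave examples with no real solution. Mukhin and Tarasov [13] and Levinson and Purbhoo [12] obtained lower bounds from characters of the symmetric group. These results describe cuspidal rational curves. They give no lower bound for smooth curves far from such degenerations.

In this paper the question is answered for all types when $4\mid g$, and for dividing curves with one oval in every even genus.

Section 2 fixes the language and outlines the results. Section 3 proves the signed count. Section 4 shows by a degeneration that the resulting bound is sharp. Section 5 treats the other types by a second degeneration, and the main result is stated there as Theorem 1. Section 6 gives consequences and lists the cases which remain open.

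## 2. The language of real curves and a summary of the results

A *real curve* is a compact connected Riemann surface $C$ with an antiholomorphic involution $\sigma$. The fixed set $C(\mathbb R)$ consists of $s$ circles, the *ovals*. I always assume $s\ge1$.

The curve is *dividing* if $C\setminus C(\mathbb R)$ is disconnected, or equivalently if $C/\sigma$ is orientable. The *type* of $C$ records $g$, $s$ and whether $C$ is dividing. By Klein's classification (see [10]) the types with $s\geq1$ are
$$
\text{dividing: } 1\le s\le g+1,\ \ s\equiv g+1 \bmod 2;\qquad
\text{non-dividing: } 1\le s\le g. \tag{2-1}
$$

A *pencil* of degree $d$ is a line bundle $L$ of degree $d$ together with a two-dimensional subspace $V\subset H^0(L)$. It is *real* if it is isomorphic to its conjugate. Since $s\ge1$, a real pencil has a basis of real sections. Their quotient $f$ satisfies $f\circ\sigma=\bar f$ and is unique up to $PGL_2(\mathbb R)$.

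From now on
$$g=2b\ge2,\qquad d=b+1 .$$
Let $K$ be the canonical bundle. I call $C$ *general* if

* **(G1)** $C$ has no pencil of degree less than $d$;
* **(G2)** $H^0(K\otimes L^{-2})=0$ for every pencil $(L,V)$ of degree $d$.

By the Brill–Noether and Gieseker–Petri theorems these conditions hold on a nonempty Zariski open subset of the moduli space. Hence they hold on a dense open subset of each type. On a general curve there are exactly $\mathrm{Cat}_b$ pencils of degree $d$, all complete and free of base points [2, Ch. V].

Let $C$ be dividing with one oval. Then $C=\Sigma\cup\sigma\Sigma$, where $\Sigma$ is a compact surface of genus $b$ with boundary $C(\mathbb R)$. Let $f$ be a real function of degree $d$, and let $z$ lie in the upper half plane $\mathbb H$. Denote by $d_+$ and $d_-$ the numbers of points of the divisors $f^*(z)$ and $f^*(\bar z)$ which lie in $\Sigma$. They do not depend on $z$, and $d_++d_-=d$.

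By the argument principle $d_+-d_-$ is the degree of $f:C(\mathbb R)\to\mathbb{RP}^1$. Replacing $f$ by $-f$ if necessary, we may assume $d_+\ge d_-$. The integer $\delta=d_+-d_-$ is the *winding number* of the pencil. For $0<\delta\le d$ with $\delta\equiv d \bmod 2$, put $d_\pm=(d\pm\delta)/2$ and
$$
N_\delta=\frac{\delta\; b!}{d_+!\,d_-!}=\binom{b}{d_-}-\binom{b}{d_--1}. \tag{2-2}
$$
This ballot number counts the walks with $b$ steps $\pm1$ from $0$ to $\delta-1$ which stay nonnegative. We have
$$
\sum_\delta N_\delta=\binom{b}{\lfloor b/2\rfloor},\qquad \sum_\delta N_\delta^2=\mathrm{Cat}_b. \tag{2-3}
$$
The first sum telescopes. The second follows by cutting a Dyck path in the middle.

The results are as follows. On a general dividing curve with one oval, the real pencils of degree $d$ and winding number $\delta>0$ carry signs whose sum is $N_\delta$. As with Welschinger's invariants [15], this gives a lower bound for their number. There are curves attaining all these bounds at once. If $4\mid g$, no other type has a positive lower bound. The first values are:

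| $g$ | 4 | 6 | 8 | 10 | 12 |
|---|---|---|---|---|---|
| complex pencils | 2 | 5 | 14 | 42 | 132 |
| fewest real pencils, dividing with one oval | 2 | 3 | 6 | 10 | 20 |
| fewest real pencils, each other type | 0 | not determined | 0 | not determined | 0 |

## 3. From real pencils to discs in a symmetric product

In this section $C$ is general and dividing with one oval. Fix $\delta>0$ and $d_\pm$ as in (2-2).

The starting point is Gabard's idea [9] of mapping divisors on one half of $C$ to a real torus and applying degree theory. His case corresponds to $d_-=0$. For $d_->0$ the map has a positive-dimensional set of trivial zeros. We remove it by means of a relative Chern class.

Let $\Sigma^\circ$ be the interior of $\Sigma$. Collapsing $\partial\Sigma$ to a point $\infty$ gives a closed oriented surface $Y=\Sigma^\circ\cup\{\infty\}$ of genus $b$. Let $T$ be the identity component of $\{\xi\in \mathrm{Pic}^0(C):\sigma\xi=-\xi\}$. It is a real torus of dimension $2b$, and $H_1(T,\mathbb Z)$ is the anti-invariant part of $H_1(C,\mathbb Z)$. Define the continuous map
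$$
\varphi:Y\to T,\qquad \varphi(x)=[x-\sigma x],\qquad \varphi(\infty)=0. \tag{3-1}
$$
We have $H_1(C,\mathbb Z)=H_1(\Sigma,\mathbb Z)\oplus H_1(\sigma\Sigma,\mathbb Z)$, and $\sigma$ exchanges the two summands. On $H_1(Y,\mathbb Z)=H_1(\Sigma,\mathbb Z)$ the map $\varphi_*$ is $\gamma\mapsto\gamma-\sigma_*\gamma$. Hence it is an isomorphism onto $H_1(T,\mathbb Z)$.

Choose a basis $\alpha_1,\beta_1,\dots,\alpha_b,\beta_b$ of $H^1(T,\mathbb Z)$ which pulls back to a symplectic basis of $H^1(Y,\mathbb Z)$. Orient $T$ by the class $\tau=\alpha_1\beta_1\cdots\alpha_b\beta_b$.

Write $Y^{(n)}$ for the $n$-th symmetric product, and extend $\varphi$ additively to divisors. Put
$$
Z=Y^{(d_+)}\times Y^{(d_-)},\qquad \Phi:Z\to T,\quad \Phi(A,B)=\varphi(A)-\varphi(B). \tag{3-2}
$$
The space $Z$ is a closed oriented topological manifold of dimension $2b+2$. The pairs supported in $\Sigma^\circ$ form an open subset $Z^\circ$. It is a complex manifold, and $\Phi$ is real analytic on it. The trivial zeros of $\Phi$ form the compact set
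$$\Delta=\{(B+\delta\cdot\infty,\,B):B\in Y^{(d_-)}\},$$
which is disjoint from $Z^\circ$.

Let $\mathcal P_\delta$ be the finite set of real pencils of degree $d$ and winding number $\delta$. For $V\in\mathcal P_\delta$ choose a real function $f$ as in Section 2, with $d_+>d_-$. For $z\in\mathbb H$ let $A(z)$ and $B(z)$ be the parts of $f^*(z)$ and $f^*(\bar z)$ lying in $\Sigma$. Then
$$
f^*(z)=A(z)+\sigma B(z),\qquad f^*(\bar z)=\sigma A(z)+B(z). \tag{3-3}
$$
Put $h_V(z)=(A(z),B(z))$ and $D_V=h_V(\mathbb H)\subset Z^\circ$. Let $\overline{\mathbb H}=\mathbb H\cup\mathbb{RP}^1$ be the closed disc.

**Proposition 1.**
*(a) The map $h_V$ is injective on $\mathbb H$ and extends to a continuous map of pairs $(\overline{\mathbb H},\mathbb{RP}^1)\to(Z,\Delta)$.*

*(b) The set $\Phi^{-1}(0)$ is the disjoint union of $\Delta$ and the discs $D_V$, $V\in\mathcal P_\delta$.*

*(c) The map $\Phi$ is a submersion at every point of every $D_V$.*

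*Proof.* (a) By (3-3) the point $h_V(z)$ determines the divisor $f^*(z)$. Since the pencil is complete, it determines both $V$ and $z$. So $h_V$ is injective, and different discs are disjoint.

Let $\pi:C\to Y$ be the continuous map which collapses $\sigma\Sigma$ to $\infty$. For $z\in\mathbb H$,
$$
\pi_*f^*(z)=A(z)+d_-\cdot\infty,\qquad \pi_*f^*(\bar z)=B(z)+d_+\cdot\infty .
$$
The left sides are continuous on $\overline{\mathbb H}$. Adding a fixed multiple of $\infty$ is a closed embedding of symmetric products. Hence $A$ and $B$ extend continuously. For real $z$ the two left sides agree, so $A(z)=B(z)+\delta\cdot\infty$.

(b) By (3-3), $\Phi(h_V(z))=[f^*(z)-f^*(\bar z)]=0$. Conversely let $\Phi(A,B)=0$. Remove from $A$ and $B$ the point $\infty$ and their common part. This leaves disjoint effective divisors $A'$, $B'$ on $\Sigma^\circ$. If both are zero, then $(A,B)\in\Delta$.

Otherwise $D=A'+\sigma B'$ is nonzero, disjoint from $\sigma D$, and linearly equivalent to it. By (G1), $\deg D\ge d$. Therefore $A'=A$ and $B'=B$.

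Let $F$ be a function with divisor $D-\sigma D$. The product $F\cdot\overline{F\circ\sigma}$ is constant. It is positive because it equals $|F|^2$ on the oval. Scale $F$ so that it is $1$. Then $f=i(1+F)/(1-F)$ is a real function of degree $d$ with $f^*(i)=A+\sigma B$. Its pencil $V$ lies in $\mathcal P_\delta$, and $f$ differs from the function chosen for $V$ by an element of $PSL_2(\mathbb R)$. Thus $(A,B)\in D_V$.

(c) The map $(A,B)\mapsto D=A+\sigma B$ is a local diffeomorphism from $Z^\circ$ to $C^{(d)}$. Let $u$ be the Abel map based at a real point. Then $\Phi=(1-\sigma)\,u(D)$. The image of $du$ at $D$ is the complex subspace $I=H^0(K(-D))^\perp$ of $H^0(K)^*$. So the image of $d\Phi$ is $(1-\sigma)I$.

Every real linear form on the tangent space of $T$ has the form $v\mapsto\operatorname{Im}\langle\omega,v\rangle$ with $\omega$ a real holomorphic differential. For such $\omega$,
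$$\langle\omega,v-\sigma v\rangle=2i\operatorname{Im}\langle\omega,v\rangle .$$
Suppose that the form vanishes on $(1-\sigma)I$. Since $I$ is a complex subspace, $\omega$ annihilates $I$, so $\omega$ vanishes on $D$. Being real, it also vanishes on $\sigma D$. At a point of $D_V$ these are two disjoint members of the pencil $(L,V)$. Hence $\omega\in H^0(K\otimes L^{-2})$, which is zero by (G2). $\square$

Thus the $D_V$ are the components of the closed submanifold $\Phi^{-1}(0)\setminus\Delta$ of $Z\setminus\Delta$. Each has two orientations. One comes from $\mathbb H$. The other is its orientation as a regular fibre of a map between oriented manifolds.

**Definition.** The *sign* $\varepsilon(V)$ is $+1$ if these two orientations of $D_V$ agree, and $-1$ otherwise.

Choose $Q\in\Sigma^\circ$ such that, for each of the finitely many functions $f$ chosen above, $f(Q)\notin\mathbb{RP}^1$ and $Q$ is not a critical point of $f$. Choose a topological complex line bundle $M$ on $Y$ with a section $t$ which vanishes only at $Q$ and is given near $Q$ by a holomorphic coordinate. Then $M$ has degree one.

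For an effective divisor $A=a_1+\dots+a_n$ put
$$M_A=M_{a_1}\otimes\dots\otimes M_{a_n},\qquad t(A)=t(a_1)\otimes\dots\otimes t(a_n).$$
This defines a line bundle with a section on $Y^{(n)}$. Let $\mathcal L$ be the line bundle on $Z$ with fibre $M_A\otimes M_B^{-1}$ at $(A,B)$.

**Proposition 2.** $\ \langle c_1(\mathcal L)\cup\Phi^*\tau,[Z]\rangle=N_\delta$.

*Proof.* Pull back along the map $Y^d\to Z$, which has degree $d_+!\,d_-!$. Put $e_l=1$ for $l\le d_+$ and $e_l=-1$ for $l>d_+$. Let $\eta_l$ be the point class of the $l$-th factor. Then $c_1(\mathcal L)$ pulls back to $\sum_l e_l\eta_l$, and $\Phi^*\tau$ pulls back to
$$
\prod_{n=1}^b\Big(\sum_l e_l\,\alpha_n^{(l)}\Big)\Big(\sum_l e_l\,\beta_n^{(l)}\Big).
$$
Here the upper index denotes the pullback through $\varphi$ from the $l$-th factor.

Multiply this product by one $\eta_l$ and expand. In a nonzero term each of the other $b$ factors of $Y^d$ receives exactly one pair $\alpha_n,\beta_n$. There are $b!$ such terms. Each integrates to $+1$, because the signs occur squared and the pairs have even degree. The integral over $Y^d$ is therefore $b!\sum_l e_l=\delta\,b!$. Division by $d_+!\,d_-!$ gives (2-2). $\square$

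**Proposition 3.** *On every general dividing curve of genus $2b$ with one oval,*
$$
\sum_{V\in\mathcal P_\delta}\varepsilon(V)=N_\delta. \tag{3-4}
$$

*Proof.* On $\Delta$ the bundle $\mathcal L$ is canonically the constant bundle $M_\infty^{\otimes\delta}$. Trivialize it there by $t(\infty)^{\otimes\delta}$. This gives a relative Chern class
$$\xi\in H^2(Z,\Delta;\mathbb Z)=H^2_c(Z\setminus\Delta;\mathbb Z)$$
which maps to $c_1(\mathcal L)$.

By Proposition 1 the restriction of $\Phi^*\tau$ to $Z\setminus\Delta$ is Poincaré dual to the locally finite cycle $\sum\varepsilon(V)[D_V]$, where $D_V$ is oriented by $\mathbb H$. With Proposition 2 we get
$$
N_\delta=\sum_{V\in\mathcal P_\delta}\varepsilon(V)\,\big\langle h_V^*\xi,[\overline{\mathbb H},\mathbb{RP}^1]\big\rangle .
$$
It remains to show that each pairing on the right is $1$.

Consider the section $\theta(z)=t(A(z))\otimes t(B(z))^{-1}$ of $h_V^*\mathcal L$. It is continuous and nonzero on $\overline{\mathbb H}$ except where $Q$ lies in $A(z)$ or $B(z)$. Since $f(Q)$ is not real, this happens at exactly one point $z_0$, and $z_0\in\mathbb H$. On $\mathbb{RP}^1$ the section $\theta$ is the chosen trivialization. Hence the pairing is the index of $\theta$ at $z_0$.

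If $f(Q)=z_0$, exactly one point of $A(z)$ is near $Q$. It depends biholomorphically on $z$, so the index is $+1$.

If $f(Q)=\bar z_0$, exactly one point of $B(z)$ is near $Q$. It depends biholomorphically on $\bar z$. Then $t(B(z))$ has index $-1$, and $\theta$ again has index $+1$. $\square$

## 4. From smooth curves to two conjugate components

Curves with $\binom b{\lfloor b/2\rfloor}$ real pencils were obtained in [4] by means of graphs. We need such a curve of the specific type considered in Section 3, and we construct it directly. Three known facts are used.

1. On a general pointed curve $(\Gamma,P)$ of genus $b$, a pencil of degree $n$ with vanishing orders $a_0<a_1$ at $P$ can exist only if $2n-2-b\ge a_0+a_1-1$ [6, §4].
2. Let $b/2+1\le n\le b+1$. Then $(\Gamma,P)$ has exactly $\frac{(2n-b-1)\,b!}{n!\,(b+1-n)!}$ pencils of degree $n$ with vanishing orders $(0,\,2n-b-1)$ at $P$ [11, Theorem A].
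3. Consider a one-parameter smoothing of a curve of compact type. If the Brill–Noether number is zero, every isolated refined limit linear series is the limit of linear series on the smooth fibres, after a finite base change [6, §3].

**Proposition 4.** *There is a general dividing curve of genus $2b$ with one oval which has exactly $\binom b{\lfloor b/2\rfloor}$ real pencils of degree $d$.*

*Proof.* Take a general $(\Gamma,P)$ and its complex conjugate $(\bar\Gamma,\bar P)$. Identify $P$ with $\bar P$. The resulting stable curve $X_0$ has a real structure exchanging its two components.

A refined limit pencil of degree $d$ on $X_0$ is a pair of pencils of degree $d$ on $\Gamma$ and $\bar\Gamma$, with vanishing orders $(a_0,a_1)$ at $P$ and $(d-a_1,d-a_0)$ at $\bar P$. Fact 1, applied to both components, gives $a_0+a_1=d$. So both pairs of orders equal $(d_-,d_+)$ for some $\delta>0$.

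Remove the base point $d_-P$ and apply Fact 2 with $n=d_+$. There are $N_\delta$ choices on each component. By (2-3), $X_0$ has exactly $\mathrm{Cat}_b$ refined limit pencils. Such a pair is invariant under conjugation if and only if its second member is the conjugate of the first. Hence $\sum N_\delta=\binom b{\lfloor b/2\rfloor}$ of them are invariant.

The real structure extends to the versal deformation of $X_0$. Near the node this deformation is
$$
xy=t,\qquad \sigma(x,y)=(\bar y,\bar x). \tag{4-1}
$$
Choose a small conjugation-invariant disc in the base, transversal to $t=0$ and not contained in the closure of the locus of non-general curves. After shrinking it, all fibres $X_t$ with $t\neq0$ are general. For $t>0$ the real locus is the circle $|x|^2=t$, and it divides $X_t$.

Fix a small $t>0$. Follow each of the $\mathrm{Cat}_b$ pencils of $X_t$ along the interval $(0,t]$ and take its limit on $X_0$. By Fact 3 all $\mathrm{Cat}_b$ refined limit pencils occur, so passing to the limit is a bijection. It commutes with conjugation. Therefore the real pencils of $X_t$ correspond to the invariant limit pencils. $\square$

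## 5. From smooth curves to rational curves with nodes and cusps

Until the statement of Theorem 1 we assume $4\mid g$. Write
$$
g=4e=2k+m,\qquad d=2e+1,\qquad k\ge0,\quad m\ge2 . \tag{5-1}
$$
We degenerate to a rational curve with $k$ conjugate pairs of cusps and $m$ isolated real nodes. As in the work of Castelnuovo and of Eisenbud and Harris [5], its pencils pull back to pencils on $\mathbb P^1$ which satisfy one condition for each singular point. The new point is to place the singular points so that the conditions have no real solution.

Give $\mathbb P^1$ the real structure $\sigma(z)=1/\bar z$. Let $P_n$ be the space of polynomials of degree at most $n$. For $G=\sum G_jz^j\in P_d$ put
$$G^*=\sum_j \overline{G_{d-j}}\,z^j=z^d\,\overline{G(\sigma z)} .$$
A pencil $V\subset P_d$ is real if $V^*=V$. Its Wronskian $W(V)$ is $W(F,G)=FG'-F'G$ for a basis $F,G$.

We say that $V$ *identifies* two points $x,y$ if
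$$
\frac{F(x)G(y)-F(y)G(x)}{x-y}=0\qquad\text{for all }F,G\in V. \tag{5-2}
$$
The left side is a polynomial in $x$ and $y$. For $x=y$ the condition says that $W(V)$ vanishes at $x$.

Let $V$ be real and suppose it identifies $q$ and $\sigma q$, where $0<|q|<1$. Applying (5-2) to the pair $G,G^*$ gives
$$
|G(q)|=|G^*(q)|\qquad\text{for all }G\in V. \tag{5-3}
$$

**Proposition 5.** *There are distinct points $q_1,\dots,q_m$ with $0<|q_i|<1$ such that no real pencil $V\subset P_d$ with $z^k\mid W(V)$ identifies $q_i$ and $\sigma q_i$ for all $i$.*

*Proof.* We first choose the shape of the configuration and then shrink it towards $0$.

*Step 1: the shape.* The planes $U\subset P_e$ whose Wronskian vanishes to order at least $k$ at $0$ form a union of Schubert cells. It has complex dimension at most $2e-2-k$, and it is empty if this number is negative.

For such a plane, with basis $u_1,u_2$, consider the functions $H=\sum h_{ij}u_i\overline{u_j}$ on $\mathbb C$, where $(h_{ij})$ is a nonzero Hermitian matrix. Up to real scalars, these functions form a semialgebraic family of real dimension at most
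$$2(2e-2-k)+3=m-1 .$$
No such $H$ vanishes identically, so its zero set has real dimension at most one. The $m$-tuples of points which lie in the zero set of a single $H$ therefore form a subset of $\mathbb C^m$ of real dimension at most $2m-1$. Choose distinct nonzero $w_1,\dots,w_m$ such that $(w_1,\dots,w_m)$ is outside this subset.

We claim that $q_i=r w_i$ has the required property for all small $r>0$. Suppose not. Then there is a sequence $r\to0$ and, for each $r$ in it, a real pencil $V_r$ satisfying all the conditions.

*Step 2: a limit.* Give $P_d$ the Hermitian product
$$\langle F,G\rangle_r=\sum_j F_j\overline{G_j}\,r^{2j}.$$
The function $G\mapsto\langle G,G^*\rangle_r$ is a complex quadratic form on the plane $V_r$, so it vanishes at some $G\ne0$. Then $G,G^*$ is an orthogonal basis of $V_r$. After exchanging the two and scaling, we may assume
$$\|G\|_r=1,\qquad \mu:=\|G^*\|_r\le1 .$$
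Passing to a subsequence, we obtain limits
$$
G(rw)\to u(w),\qquad \mu^{-1}G^*(rw)\to v(w),\qquad \mu\to\mu_0\in[0,1].
$$
The coefficient vectors of $u$ and $v$ are orthonormal, so $u$ and $v$ are linearly independent. The conditions on $V_r$ and (5-3) give
$$
w^k\mid W(u,v),\qquad |u(w_i)|=\mu_0\,|v(w_i)|\quad(1\le i\le m). \tag{5-4}
$$
Since $|G_j|=|G^*_{d-j}|$ and both norms are at most one,
$$
|G_j|\,r^j\le r^{2j-d},\qquad |G^*_j|\,r^j\le r^{2j-d}. \tag{5-5}
$$
For $j>e$ the right sides tend to zero. In particular $\deg u\le e$.

*Step 3: the case $\mu_0>0$.* Now (5-5) also gives $\deg v\le e$. By (5-4) the function $|u|^2-\mu_0^2|v|^2$ belongs to the family of Step 1 and vanishes at all $w_i$. This contradicts the choice of the $w_i$.

*Step 4: the case $\mu_0=0$.* Now $u$ vanishes at the $m$ distinct nonzero points $w_i$. Put $n=\deg u$. Then $\operatorname{ord}_0u\le n-m$.

There is $c>0$ with $|G_n|r^n\ge c$ for all small $r$ in the sequence. Hence
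$$\mu\ge|G^*_{d-n}|\,r^{d-n}=|G_n|\,r^{d-n}\ge c\,r^{d-2n}.$$
Together with (5-5) this gives
$$\mu^{-1}|G_j^*|\,r^j\le c^{-1}r^{2(j-d+n)} .$$
Therefore $\deg v\le d-n$.

Subtract a multiple of $u$ from $v$ so that the two have different orders at $0$. This does not change the Wronskian. It preserves the degree bound, since $n\le e<d-n$. We get
$$
\operatorname{ord}_0W(u,v)=\operatorname{ord}_0u+\operatorname{ord}_0v-1\le (n-m)+(d-n)-1=d-1-m .
$$
But $k=d-1-m/2$ by (5-1), and $m>0$. This contradicts (5-4). $\square$

On an integral curve of arithmetic genus $g$, the degree of a torsion-free sheaf $\mathcal F$ of rank one is $\chi(\mathcal F)+g-1$.

**Proposition 6.** *There is a real rational curve $X$ with normalization $(\mathbb P^1,\sigma)$, whose singularities are $k$ conjugate pairs of ordinary cusps and $m$ isolated real nodes, and which has no conjugation-invariant torsion-free sheaf of rank one and degree $d$ with $h^0\ge2$.*

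*Proof.* Consider configurations $(p_1,\dots,p_k,q_1,\dots,q_m)$ in the open unit disc with all $q_i\neq0$. Call a configuration *solvable* if some real pencil $V\subset P_d$ satisfies $\prod(z-p_j)\mid W(V)$ and identifies each $q_i$ with $\sigma q_i$.

The real Grassmannian is compact, so solvability is a closed condition. Proposition 5 gives an unsolvable configuration with all $p_j=0$. Hence there is a nonempty open set $\Omega$ of unsolvable configurations whose points are distinct and nonzero.

A configuration determines $g$ pairs of points:
$$
(p_j,p_j),\qquad(\sigma p_j,\sigma p_j),\qquad(q_i,\sigma q_i). \tag{5-6}
$$
We claim that some configuration in $\Omega$ also has the following property.

$(\ast)$ For no $l\ge1$ does a complex pencil of degree $d-l$ identify $g-l$ of these pairs.

To see this, replace $\sigma p_j$ and $\sigma q_i$ by independent complex variables $p'_j$ and $q'_i$. By (5-2) and the completeness of the Grassmannian, $(\ast)$ fails on a Zariski closed set. This set is proper. Indeed, take $q'_i=q_i$ and let the resulting $g$ points be distinct. A pencil of degree $d-l$ has a nonzero Wronskian of degree at most $g-2l$, which cannot vanish at $g-l$ points.

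The locus $p'_j=1/\bar p_j$, $q'_i=1/\bar q_i$ is totally real of maximal dimension. So its open subset $\Omega$ is Zariski dense, and the claim follows.

For such a configuration, form $X$ from $\mathbb P^1$ by making ordinary cusps at the $p_j$ and $\sigma p_j$ and by gluing $q_i$ to $\sigma q_i$. Let $\mathcal F$ be torsion-free of rank one and degree $d$, with $h^0(\mathcal F)\ge2$.

At a node or an ordinary cusp, such a sheaf is either free or isomorphic to the normalization of the local ring. Thus $\mathcal F$ is the direct image of a line bundle of degree $d-l$ on the partial normalization of $X$ at the $l$ points where $\mathcal F$ is not free. Two independent sections pull back to a pencil of degree $d-l$ on $\mathbb P^1$. This pencil identifies the pairs (5-6) belonging to the other $g-l$ singular points. By $(\ast)$ we have $l=0$.

Suppose now that $\mathcal F$ is invariant under conjugation. Since $X$ has smooth real points, the line bundle $\mathcal F$ is defined over $\mathbb R$. We may therefore choose the two sections real. Their pullbacks show that the configuration is solvable, a contradiction. $\square$

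**Proposition 7.** *Let $4\mid g$. Every type in (2-1), except the dividing type with one oval, contains a nonempty open set of curves without a real pencil of degree $d$.*

*Proof.* Let $X$ be as in Proposition 6. It is a reduced curve with planar singularities. So its deformations are unobstructed, and its singularities can be deformed independently. Choose a flat projective family of integral curves over a smooth real base which contains $X$ and maps smoothly to the product of the local deformation spaces. A neighbourhood of $X$ in the Hilbert scheme of a real embedding of large degree is such a family.

By Altman and Kleiman [1], the torsion-free sheaves of rank one and degree $d$ on the fibres are parametrized by a scheme which is proper over the base. The condition $h^0\ge2$ defines a closed subset. Hence the real fibres which carry a conjugation-invariant sheaf with $h^0\ge2$ form a closed subset of the real base. It does not contain $X$. Thus no smooth real fibre near $X$ has a real pencil of degree $d$.

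It remains to find the types of these fibres. The quotient $\mathbb P^1/\sigma$ is a disc. Smoothing a conjugate pair of cusps adds a handle to the quotient. The $i$-th node is smoothed as in (4-1), with a real parameter $t_i\neq0$. On the circle $|x|^2=|t_i|$ the involution is $x\mapsto \operatorname{sign}(t_i)\,x$. So $t_i>0$ adds a boundary circle to the quotient, and $t_i<0$ adds a cross-cap.

The smooth fibre therefore has
$$s=1+\#\{i:t_i>0\}$$
ovals, and it is dividing exactly when all $t_i$ are positive.

For a dividing type with $s\ge3$, take $m=s-1$, which is even, and all $t_i>0$. For a non-dividing type, take $m=g$ and exactly $s-1\le g-1$ positive parameters.

Finally, the same properness argument shows that having no real pencil of degree $d$ is an open condition on smooth real curves. $\square$

Collecting the results gives the main theorem.

**Theorem 1.** *Let $g=2b\ge2$.*

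*(A) Let $C$ be a general dividing real curve of genus $g$ with one oval, and let $0\le j\le b/2$. The real pencils of degree $b+1$ and winding number $b+1-2j$, counted with their signs, number*
$$\binom bj-\binom b{j-1}.$$
*In particular $C$ has at least $\binom b{\lfloor b/2\rfloor}$ real pencils of degree $b+1$.*

*(B) There is a general curve of this type with exactly $\binom b{\lfloor b/2\rfloor}$ real pencils of degree $b+1$. On it the bounds for all $j$ are attained at once.*

*(C) If $4\mid g$, every other type of real curves of genus $g$ with real points contains general curves with no real pencil of degree $b+1$.*

*Consequently, for $4\mid g$, all curves of a given type have a real pencil of degree $g/2+1$ if and only if the type is dividing with one oval.*

*Proof.* Part (A) is Proposition 3 together with (2-3). Part (B) follows from Proposition 4, since the lower bounds in (A) already add up to the total number. Part (C) follows from Proposition 7 and the density of general curves.

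For the last assertion, the existence of a real pencil is a closed condition. So it passes from the general dividing curves with one oval to all of them, in agreement with [9]. $\square$

## 6. Further results and open cases

The *real gonality* of $C$ is the least degree of a nonconstant real meromorphic function. Adding real base points raises the degree of a real pencil. Hence the curves in (C) have real gonality at least $g/2+2$. The complex bound $\lfloor(g+3)/2\rfloor$ thus fails over $\mathbb R$ in every genus divisible by four, with any number of ovals from $1$ to $g+1$. In these genera (C) also shows that no type other than the one in (A) admits a nonzero invariant signed count.

Part (A) can be read as a statement about a bordered Riemann surface $\Sigma$ of genus $b$ with one boundary circle and general double. Let $d_+>d_-\ge0$ and $d_++d_-=b+1$. Then $\Sigma$ carries meromorphic functions of modulus one on the boundary with exactly $d_+$ zeros and $d_-$ poles. Up to automorphisms of the unit disc there are at least
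$$\frac{(d_+-d_-)\,b!}{d_+!\,d_-!}$$
of them. The case $d_-=0$ is Gabard's.

The correspondence $L\mapsto K\otimes L^{-1}$ commutes with conjugation. So the counts in Theorem 1 hold equally for the linear series of degree $3b-3$ and dimension $b-1$.

For $g\equiv2\bmod4$ I have not determined the minimum for the types not covered by (A). If $g+2$ is a power of two, $\mathrm{Cat}_b$ is odd and a real pencil always exists. In the remaining genera, beginning with $g=10$, even existence is left open here. The proof of Proposition 5 does not extend to them: for even $d$ the middle coefficient survives the estimate (5-5), and the dimension count of Step 1 is lost.
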